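\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theointro}{Theorem 5.1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tk}{\tilde\kappa}

\title{Multisections from a polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A multisection splits a closed $(n+1)$--manifold into $n$ $1$--handlebodies which meet along $1$--handlebodies and share a closed surface. Ben Aribi, Courte, Golla and Moussard proved that closed orientable smooth $5$--manifolds have multisections, and Courte, Moussard, Ren and Zhou extended this to all dimensions. We give a short proof, for smooth and PL manifolds of any dimension, in which the pieces are defined by one formula in the barycentric coordinates of a triangulation. To see that they are handlebodies, we cut a plane polygon along chords.
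\end{abstract}

\maketitle

\section{Introduction}

Closed orientable $3$--manifolds have Heegaard splittings, and closed orientable smooth $4$--manifolds have trisections, by a theorem of Gay and Kirby \cite{GK}. Ben Aribi, Courte, Golla and Moussard \cite{BCGM} extended both notions to the $n$--sections of $(n+1)$--manifolds, and proved that these exist in dimension~$5$ \cite[Theorem~7.3]{BCGM}. Existence in all dimensions is due to Courte, Moussard, Ren and Zhou \cite{CMRZ}; the PL case is also covered by a more general theorem of Sadykov \cite{Sa}.

These three proofs work by moving handles. The first one decomposes the middle level of a Morse function relative to two links of $2$--spheres, using two further Morse functions and handle cancellations. The second one lowers a lexicographic complexity one handle at a time, and each step rests on a bridge position theorem, proved by another induction. The third one trades handles within an induction on a relative statement.

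We show here that a multisection can simply be written down. Take the barycentric subdivision of a triangulation of $W^{n+1}$, and number the barycentric coordinates $x_1,\dots,x_{n+2}$ of each simplex according to the dimensions of the faces which gave rise to its vertices. Fix angles $0<\theta_1<\dots<\theta_n<\frac\pi2$, and let $W_i$ be the set where
\begin{equation}\label{eq:f}
 f_i=x_i+x_{n+1}\cos\theta_i+x_{n+2}\sin\theta_i
\end{equation}
is the largest of $f_1,\dots,f_n$. This is a PL multisection, and a suitable smooth approximation of the $x_k$ turns it into a smooth one. We thus get a new proof of the following result.

\begin{theointro}
Let $n\geq2$. Every closed connected orientable smooth (resp.\ PL) $(n+1)$--manifold admits a smooth (resp.\ PL) $n$--section. In particular, every closed connected orientable smooth $5$--manifold admits a quadrisection.
\end{theointro}

The reason is two-dimensional. In one simplex, the central surface is a convex polygon with $n+2$ sides, and every other piece projects onto this polygon. If the piece does not involve the index $j$, then chords issued from the $j$--th side cut it into cones, hence into balls. There is no induction, no Morse function and no handle move. Beyond elementary differential and PL topology, we only use the existence of triangulations.

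Pulling back a decomposition of a simplex to a triangulated manifold is the method of Rubinstein and Tillmann \cite{RT}; see also \cite{BHRT} and the canonical fillings of \cite{Sa}. In these works the coordinates are partitioned among the pieces. With $n\geq3$ pieces, this only bounds by $2$ the dimension of the spines of some intersections, and in dimension~$4$ the triangulation is then modified. The new point in \eqref{eq:f} is that the two spare coordinates are shared by all the pieces, with weights in convex position. The central surface turns out to be the one used by Gagliardi \cite{Ga} to define the regular genus. It follows that the regular genus bounds the PL multisection genus (Corollary~\ref{cor:genus}), which Casali and Cristofori \cite{CC} proved in dimension~$4$. Our smoothing argument combines two classical devices, Friedrichs' mollifiers and the Thom--Moser isotopy method.

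\begin{remark}
This note is about existence only. We do not revisit the reconstruction of a manifold from a diagram \cite[Theorem~3.2]{BCGM}, nor the bridge positions of \cite{CMRZ}, and we use no result of these papers.
\end{remark}

\subsection*{Plan of the paper}
Section~\ref{sec:defs} fixes the terminology. Section~\ref{sec:simplex} studies the formula \eqref{eq:f} in a single simplex and is the heart of the proof. Section~\ref{sec:pullback} is a general statement on pulling back polyhedra to a manifold, and takes care of smoothness. Theorem~\ref{thm:main} is proved in Section~\ref{sec:existence}, and the genus is computed in Section~\ref{sec:genus}.

\section{Multisections}
\label{sec:defs}

A compact manifold with corners is called a \emph{ball} if it is diffeomorphic to a standard ball once its corners are rounded. It is called a \emph{$1$--handlebody} if it is connected, orientable and, after rounding, made of $0$-- and $1$--handles.

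\begin{definition}[\cite{BCGM}]\label{def:multisection}
An \emph{$n$--section} of a closed $(n+1)$--manifold $W$ is a decomposition $W=W_1\cup\dots\cup W_n$ whose pieces $W_I=\cap_{i\in I}W_i$, for $\emptyset\neq I\subset\{1,\dots,n\}$, have the following properties:
\begin{itemize}
 \item $W_I$ is a submanifold with corners of dimension $n+2-|I|$, and its stratum of codimension $k$ consists of the $\Int(W_J)$ with $J\supset I$ and $|J\setminus I|=k$,
 \item $W_I$ is a $1$--handlebody when $|I|<n$,
 \item the \emph{central surface} $\Sigma=W_{\{1,\dots,n\}}$ is closed, connected and orientable.
\end{itemize}
Its \emph{genus} is that of $\Sigma$. A $4$--section is also called a \emph{quadrisection}. In the PL category, submanifolds, balls and handles are understood to be PL.
\end{definition}

We set $A=\{x\in\R^{n+2}\mid\sum x_k=1\}$, and we let $\Delta\subset A$ be the simplex spanned by the standard basis $(e_k)$.

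\begin{definition}
A \emph{colored triangulation} of $W$ is a finite triangulation together with a map $\kappa\colon W\to\Delta$ which restricts to an affine isomorphism on each $(n+1)$--simplex. We allow distinct simplices to have the same vertices. If $W$ is smooth, each closed simplex is required to be smoothly embedded.
\end{definition}

Every closed smooth manifold has a finite triangulation by smoothly embedded simplices; see \cite{Wh} and \cite[Theorem~10.6]{Mu}. The barycentric subdivision of a triangulation is colored by sending the barycenter of each $d$--simplex to $e_{d+1}$. So colored triangulations exist in both categories.

By a \emph{polyhedron} we mean a subset $Q\subset A$ given with a finite list of linear forms $g$ on $\R^{n+2}$, each imposing either an equation $g=0$ or an inequality $g\geq0$. A form of the list is \emph{active} at $x\in Q$ if it vanishes at $x$.

\begin{definition}
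A polyhedron $Q$ is \emph{transverse} if, at each $x\in Q\cap\Delta$, the active forms and the coordinates which vanish at $x$ are linearly independent. A \emph{center} of $Q$ is a point $p\in Q\cap\Delta$ at which all the inequalities of $Q$ are strict, and which lies on every facet of $\Delta$ that meets $Q$.
\end{definition}

The open face of $\Delta$ through $x$ has tangent space spanned by the vectors $e_k-x$ with $x_k>0$. Hence, if $Q$ is transverse, the forms active at $x$ are independent on this tangent space.

\section{Decomposing a simplex}
\label{sec:simplex}

Let $f_1,\dots,f_n$ be the linear forms \eqref{eq:f}. For a non-empty $I\subset\{1,\dots,n\}$, set
\[Q_I=\{x\in A\mid f_i(x)=\max(f_1(x),\dots,f_n(x))\text{ for all }i\in I\}.\]
We fix $I$ throughout this section, pick $i_0\in I$, and write
\[c=f_{i_0},\qquad g_k=c-f_k\ \ (k\leq n),\qquad g_{n+1}=g_{n+2}=0,\qquad I^+=I\cup\{n+1,n+2\}.\]
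Thus $Q_I$ is the polyhedron with equations $g_k=0$ for $k\in I\setminus\{i_0\}$ and inequalities $g_k\geq0$ for $k\notin I^+$. Note that $c>0$ on $Q_I\cap\Delta$.

\subsection{The polygon}
Consider the following affine functions of $z\in\R^2$:
\[y_k=1-z_1\cos\theta_k-z_2\sin\theta_k\ \ (k\leq n),\qquad y_{n+1}=z_1,\qquad y_{n+2}=z_2.\]
The inequalities $y_k\geq0$ define a convex polygon $\Pi$, circumscribed about a quarter of the unit disk. It has $n+2$ sides $S_k=\Pi\cap\{y_k=0\}$, in the cyclic order $S_1,\dots,S_{n+2}$.

To an affine function $y=\alpha+\beta z_1+\gamma z_2$ we associate the linear form $\hat y=\alpha c+\beta x_{n+1}+\gamma x_{n+2}$. Then \eqref{eq:f} reads
\begin{equation}\label{eq:key}
 \hat y_k=x_k+g_k\qquad(1\leq k\leq n+2).
\end{equation}
For $x\in Q_I\cap\Delta$, set $\zeta(x)=(x_{n+1},x_{n+2})/c(x)$, so that $\hat y(x)=c(x)\,y(\zeta(x))$. Since $x_k$ and $g_k(x)$ are non-negative, \eqref{eq:key} shows that $\zeta(x)\in\Pi$, and that
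\begin{equation}\label{eq:side}
 \zeta(x)\in S_k\iff x_k=g_k(x)=0.
\end{equation}

Conversely, given $z\in\Pi$, consider the vector with coordinates $y_k(z)$ for $k\in I^+$ and $0$ for $k\notin I^+$. On this vector, $f_k$ equals $1$ if $k\in I$ and $1-y_k(z)$ otherwise. It can therefore be rescaled to a point $s(z)\in Q_I\cap\Delta$, and $\zeta(s(z))=z$.

If $I=\{1,\dots,n\}$, all the $g_k$ vanish on $Q_I$, so that $s$ and $\zeta$ are inverse to each other by \eqref{eq:key}. Hence \emph{$Q_{\{1,\dots,n\}}\cap\Delta$ is a copy of $\Pi$, with one side on each facet of $\Delta$}.

\subsection{The chords}
Assume now that $|I|<n$, and choose an index $j\notin I^+$. For each $k\neq j$, join an interior point of $S_k$ to an interior point of $S_j$ by a chord, in such a way that these $n+1$ chords are pairwise disjoint (see Figure~\ref{fig:polygon}). They cut $\Pi$ into closed convex regions. We call \emph{cell} a chord or a region. All we need to observe is this:
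\begin{equation}\tag{$*$}
\parbox{0.8\textwidth}{\emph{apart from $S_j$, a cell meets either a single side, or two adjacent sides whose common vertex it contains.}}
\end{equation}

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=1.1]
 \draw[very thick] (1,-1.73) -- (2,0) (1,1.73) -- (-1,1.73) -- (-2,0) -- (-1,-1.73);
 \draw[thick,dashed] (-1,-1.73) -- (1,-1.73) (2,0) -- (1,1.73);
 \foreach \a/\x/\y in {0.66/1.5/-0.865,0.33/1.5/0.865,0/0/1.73,-0.33/-1.5/0.865,-0.66/-1.5/-0.865}
  \draw[blue] (\a,-1.73) -- (\x,\y);
 \foreach \x/\y in {1.25/-1.3,1.75/-0.43,0.5/1.73,-1/1.73,-2/0,-1.25/-1.3}
  \fill[red] (\x,\y) circle (2.3pt);
 \foreach \x/\y in {1.5/-0.865,0.915/-0.43,0/1.73,-1.5/0.865,-1.5/-0.865}
  \draw[blue,fill=white] (\x,\y) circle (2.3pt);
 \node at (-1.9,-1.1) {$S_1$};
 \node at (0,-2.05) {$S_2$};
 \node at (1.9,-1.1) {$S_3$};
 \node at (1.9,1.1) {$S_4$};
 \node at (0,2.05) {$S_5$};
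 \node at (-1.9,1.1) {$S_6$};
\end{tikzpicture}
\end{center}
\caption{A schematic of $\Pi$ for $n=4$, $I=\{1,3\}$ and $j=2$. The solid sides are indexed by $I^+$. The dots are the points $z_0$ of Lemma~\ref{lem:center}, filled for the regions and hollow for the chords.}
\label{fig:polygon}
\end{figure}

Let $\ell_k=0$ be an affine equation of the $k$--th chord. A \emph{pattern} $\eps$ is a choice, for each $k\neq j$, of one of the conditions $\ell_k\geq0$, $-\ell_k\geq0$, $\ell_k=0$. It defines in $\Pi$ either a cell or the empty set, and the latter if it contains two equations. Imposing the same conditions on the forms $\hat\ell_k$ defines a polyhedron $Q_I^\eps\subset Q_I$. Its intersection with $\Delta$ is the preimage under $\zeta$ of that subset of $\Pi$.

\begin{lemma}\label{lem:transverse}
All the polyhedra $Q_I$ (including the one with $|I|=n$) and $Q_I^\eps$ are transverse.
\end{lemma}
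\begin{proof}
By \eqref{eq:key}, the forms $c$, $x_{n+1}$, $x_{n+2}$ and the $n-1$ non-zero forms $g_k$ span the dual of $\R^{n+2}$, so they are a basis. The forms $\hat y$ involve only the first three basis vectors, and $x_k=\hat y_k-g_k$.

Let $x$ be a point of the polyhedron in $\Delta$, and consider the list made of the active forms and of the coordinates vanishing at $x$. Whenever $x_k$ belongs to this list, there are two cases.
\begin{itemize}
 \item If $g_k(x)\neq0$, then $x_k$ is the only form of the list which involves the basis vector $g_k$. It appears in no linear relation, and we discard it.
 \item If $g_k(x)=0$, then $g_k$ is zero or belongs to the list, so we may replace $x_k$ by $\hat y_k$.
\end{itemize}
We are left with some of the basis vectors $g_k$, and with the forms $\hat y$ associated with the sides and chords through $\zeta(x)$. There are at most two of these, and they lie on distinct lines, so the forms are independent.
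\end{proof}

\begin{lemma}\label{lem:center}
Every polyhedron $Q_I^\eps$ which meets $\Delta$ has a center.
\end{lemma}
\begin{proof}
Let $R$ be the cell defined by $\eps$. Since $j\notin I^+$, property $(*)$ provides a point $z_0\in R$ which lies on all the sides $S_k$, $k\in I^+$, that meet $R$, on no other side, and on no chord other than $R$. Indeed, according as there are two, one or no such sides, take their common vertex, a point in the relative interior of $R\cap S_k$, or a point in the relative interior of $R$.

Set $p=s(z_0)\in Q_I^\eps$. The inequalities on the $\hat\ell_k$ are strict at $p$. For $k\notin I^+$, we have $p_k=0$ and $z_0\notin S_k$, so $g_k(p)>0$ by \eqref{eq:side}. Finally, suppose that $x_k=0$ at some point $x\in Q_I^\eps\cap\Delta$. If $k\notin I^+$, we already know that $p_k=0$. If $k\in I^+$, then $g_k(x)=0$, so $\zeta(x)\in R\cap S_k$ by \eqref{eq:side}. Hence $z_0\in S_k$, and again $p_k=0$.
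\end{proof}

\section{Pulling back polyhedra}
\label{sec:pullback}

This section does not depend on the formula \eqref{eq:f}.

\begin{proposition}\label{prop:pullback}
Let $\kappa\colon W\to\Delta$ be a colored triangulation of a closed smooth (resp.\ PL) manifold. Given finitely many transverse polyhedra, there is a smooth (resp.\ PL) map $\tk\colon W\to A$ such that, for each of these polyhedra $Q$:
\begin{enumerate}
 \item near any $q\in\tk^{-1}(Q)$, the functions $g\circ\tk$, for $g$ active at $\tk(q)$, are part of a system of local coordinates; thus $\tk^{-1}(Q)$ is a submanifold with corners,
 \item $\tk^{-1}(Q)$ is homeomorphic to $\kappa^{-1}(Q)$,
 \item if $Q$ has a center, then $\tk^{-1}(Q)$ is a disjoint union of balls.
\end{enumerate}
In the PL case, one can take $\tk=\kappa$.
\end{proposition}

Centers are used in the following way. Let $p$ be a center of $Q$ and let $q\in\kappa^{-1}(Q)$. The smallest face of $\Delta$ containing $\kappa(q)$ contains $p$. So the smallest simplex of $W$ containing $q$ contains a unique point $v\in\kappa^{-1}(p)$, and the segment $[v,q]$ lies in $\kappa^{-1}(Q)$ by convexity. Hence $\kappa^{-1}(Q)$ is the disjoint union of the cones
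\[C_v=\bigcup_{\sigma\ni v}\big(\sigma\cap\kappa^{-1}(Q)\big),\qquad v\in\kappa^{-1}(p),\]
where $\sigma$ runs over closed simplices. Each $C_v$ is a finite union of convex polytopes containing~$v$.

\begin{proof}[Proof of Proposition~\ref{prop:pullback} in the PL case]
Let $q\in\kappa^{-1}(Q)$ lie in the open simplex $\sigma$. Near $q$, the manifold $W$ is the product of $\sigma$ with the cone on its link, and $\kappa(u,w)=\kappa(u)+\kappa'(w)$ for some PL map $\kappa'$. The active forms restrict to independent affine functions on $\sigma$, so a PL shear makes them part of a chart. This is (1), and (2) is trivial. Each cone $C_v$ is the star of $v$ in a triangulation of the PL manifold $\kappa^{-1}(Q)$, so it is a ball.
\end{proof}

Now let $W$ be smooth. We call a function or a vector field \emph{piecewise smooth} if it is continuous on $W$ and smooth on each closed simplex. The vector fields $x_k(e_k-x)$ are tangent to all the faces of $\Delta$. They therefore lift through $\kappa$ to piecewise smooth vector fields $E_1,\dots,E_{n+2}$ on $W$, which are tangent to all the simplices and span the tangent spaces of the open ones. If $u$ is a piecewise smooth function, so is its derivative $E_ku$.

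\begin{lemma}\label{lem:approx}
For any piecewise smooth function $u$, there are smooth functions $u_\nu$ such that $u_\nu\to u$ and $E_ku_\nu\to E_ku$ uniformly, for all $k$.
\end{lemma}
\begin{proof}
Using a partition of unity, we may assume that $u$ is compactly supported in a chart. Being continuous and patched from finitely many smooth functions, $u$ is Lipschitz. Let $u_\nu=u*\eta_\nu$, where $\eta_\nu$ is a standard mollifier of radius $1/\nu$. Then $u_\nu\to u$, and
\[E_ku_\nu(q)-\big((E_ku)*\eta_\nu\big)(q)=\int du_{q'}\big(E_k(q)-E_k(q')\big)\,\eta_\nu(q-q')\,dq'.\]
This tends to $0$ uniformly, because $du$ is bounded and $E_k$ is continuous. As $E_ku$ is continuous, $(E_ku)*\eta_\nu\to E_ku$ uniformly.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pullback} in the smooth case]
Let $\tk\colon W\to A$ be a smooth approximation of $\kappa$ given by Lemma~\ref{lem:approx}, and set $\kappa_t=(1-t)\kappa+t\tk$. For each $Q$, consider the compact set
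\[Z=\{(q,t)\in W\times[0,1]\mid\kappa_t(q)\in Q\}.\]

(1) At a point $(q,t)\in Z$, form the matrix $\big(E_k(g\circ\kappa_t)(q)\big)$, with one row for each form $g$ active at $\kappa_t(q)$. If $\tk$ is replaced by $\kappa$, the rows are independent, since $Q$ is transverse. By compactness, they are independent at all points of $Z$ once the approximation is close enough. We fix $\tk$ such that this holds for all the given $Q$. Taking $t=1$ gives (1).

(2) Near a given point of $Z$, Cramer's rule provides piecewise smooth functions $\lambda_k(q,t)$ such that $X=\sum\lambda_kE_k$ satisfies
\begin{equation}\label{eq:moser}
 (\del_t+X)(g\circ\kappa_t)=0
\end{equation}
for all $g$ active at that point. Shrink the neighborhood so that the other forms of $Q$ do not vanish on it. Patch these local solutions, and the field $0$ on the complement of $Z$, with a smooth partition of unity. For each form $g$ of $Q$, the resulting field $X$ satisfies \eqref{eq:moser} near $Z_g=Z\cap\{g\circ\kappa_t=0\}$. So a trajectory of $\del_t+X$ through a point of $Z$ or $Z_g$ remains in that set for nearby times, and then for all times, since these sets are closed.

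As $X$ is piecewise smooth and tangent to all the simplices, its flow from $t=0$ to $t=1$ is a homeomorphism $\varphi$ of $W$ which restricts to a diffeomorphism of each closed simplex. It maps $\kappa^{-1}(Q)$ onto $\tk^{-1}(Q)$, which proves (2). Moreover, it preserves the set of active forms, and
\begin{equation}\label{eq:conj}
 g\circ\tk\circ\varphi=g\circ\kappa\quad\text{near each point of $\kappa^{-1}(Q)$ where $g$ is active.}
\end{equation}

(3) Let $p$ be a center. We show that each component $B=\varphi(C_v)$ of $\tk^{-1}(Q)$ is a ball. The radial field $x-p$ is tangent to the faces of $\Delta$ containing $p$. Lift it to the simplices containing $v$ and push it forward by $\varphi$, to get a continuous vector field $V$ along $B$. Where $g$ is active, \eqref{eq:conj} gives $V(g\circ\tk)=-g(p)$, which is zero for an equation and negative for an inequality. So $V$ is tangent to $B$, and points outward along all its faces.

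Take a chart $w$ of $B$ centered at the interior point $\varphi(v)$. Each of the finitely many polytopes of $C_v$ is smoothly embedded by $\varphi$, so Taylor's formula gives $V(w)=w+O(|w|^2)$. Hence $V$ points out of a small round ball $D$ of this chart.

On $B\setminus\Int(D)$, the piecewise smooth function $h=|\kappa\circ\varphi^{-1}-p|^2$ satisfies $Vh=2h>0$. Let $V'$ be a smooth vector field on $B$, uniformly close to $V$. It still points out of $D$ and out of $B$. Outside $D$, its derivative of each of the finitely many smooth pieces of $h$ is still bounded below by a positive constant, so $h$ increases at a definite rate along its trajectories. These trajectories therefore all run from $\del D$ to $\del B$. After rounding the corners, $B$ is the union of $D$ and a collar, so it is a ball.
\end{proof}

\section{Existence in all dimensions}
\label{sec:existence}

\begin{theorem}\label{thm:main}
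Let $n\geq2$. Every closed connected orientable smooth (resp.\ PL) $(n+1)$--manifold $W$ admits a smooth (resp.\ PL) $n$--section.
\end{theorem}
\begin{proof}
Choose a colored triangulation $\kappa\colon W\to\Delta$. By Lemma~\ref{lem:transverse}, Proposition~\ref{prop:pullback} applies to the family of all the $Q_I$ and $Q_I^\eps$. Set $W_i=\tk^{-1}(Q_{\{i\}})$. These sets cover $W$, and $W_I=\tk^{-1}(Q_I)$.

By (1), $W_I$ is a submanifold with corners of codimension $|I|-1$. At a point where the maximal $f_i\circ\tk$ are those with $i\in J$, the active inequalities of $Q_I$ are indexed by $J\setminus I$. So the strata are as required, and $\Sigma$ is a closed surface. The equations of $Q_I$ trivialize the normal bundle of $W_I$, which is therefore orientable.

The set $\kappa^{-1}(Q_I)$ meets each $(n+1)$--simplex in a convex set. This set contains a copy of $Q_{\{1,\dots,n\}}\cap\Delta$, so it meets all the facets of the simplex. Since $W$ is a connected manifold, any two $(n+1)$--simplices are joined by a chain of simplices sharing facets. Hence $\kappa^{-1}(Q_I)$ is connected, and so is $W_I$ by (2).

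Finally, let $|I|<n$. By (2), $\tk^{-1}(Q_I^\eps)$ is empty when $Q_I^\eps$ misses $\Delta$, in particular when $\eps$ contains two equations. So, by (1), the equations $\hat\ell_k\circ\tk=0$ define pairwise disjoint hypersurfaces of $W_I$, transverse to its faces. Their union $H$ is the disjoint union of the $\tk^{-1}(Q_I^\eps)$ for the patterns with one equation. Cutting $W_I$ along $H$ gives the disjoint union of the $\tk^{-1}(Q_I^\eps)$ for the patterns with no equation. By Lemma~\ref{lem:center} and (3), both are disjoint unions of balls. Thus a product neighborhood of $H$ is a family of $1$--handles, the rest of $W_I$ is a family of $0$--handles, and $W_I$ is a $1$--handlebody.
\end{proof}

\begin{remark}
The orientability of $W$ served only to orient the pieces. If non-orientable pieces are allowed, as in \cite{CMRZ}, the same proof applies to non-orientable manifolds.
\end{remark}

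\begin{example}
For $n=2$, the piece $W_1$ is given in the PL case by $x_1+ax_3\geq x_2+bx_4$, with $a,b>0$. We recover the classical Heegaard splitting of a colored triangulation, whose spines are the graphs $\kappa^{-1}([e_1,e_3])$ and $\kappa^{-1}([e_2,e_4])$.
\end{example}

\section{Genus from a triangulation}
\label{sec:genus}

For a colored triangulation of $W$, let $N$ be the number of $(n+1)$--simplices. Let $N'$ be the number of $(n-1)$--simplices on which two coordinates $x_k$ and $x_{k+1}$ vanish, with indices taken modulo $n+2$. For $W$ closed, connected and orientable, Gagliardi's \emph{regular genus} \cite{Ga} is the least value of $1+\frac{nN}{4}-\frac{N'}2$ over the colored PL triangulations of $W$.

\begin{corollary}\label{cor:genus}
The $n$--section associated with a colored triangulation has genus $1+\frac{nN}{4}-\frac{N'}2$. In particular, a closed connected orientable PL manifold of dimension at least $3$ has a PL multisection whose genus is its regular genus.
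\end{corollary}
\begin{proof}
The central surface is homeomorphic to $\kappa^{-1}(Q_{\{1,\dots,n\}})$, which is made of $N$ copies of $\Pi$ glued in pairs along their sides. By \eqref{eq:side}, the vertex $S_k\cap S_{k+1}$ lies in the open face of $\Delta$ where exactly $x_k$ and $x_{k+1}$ vanish. So there are $N'$ vertices, and $\chi(\Sigma)=N'-\frac{(n+2)N}2+N$.
\end{proof}

\end{document}
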